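\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{A polynomial-time algorithm for valued constraint satisfaction with submodular piecewise linear cost functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sums of cost functions over the rational numbers, where each cost function is submodular, piecewise linear and taken from a fixed finite set. The functions may be nonconvex and discontinuous and may take the value $+\infty$. We show that the infimum of such a sum can be computed exactly in polynomial time, and that it can be decided in polynomial time whether the infimum is attained. This settles the complexity of submodular semilinear valued constraint satisfaction, which was known for homogeneous cost functions, for convex ones and for the feasibility problem. The algorithm adapts an idea from small gain theory: a sum of variables can be replaced by conditions on single variables without loss, provided that the replacement is fitted to a solution. We show that a rough solution suffices for this purpose and leads to a more accurate one.
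\end{abstract}

\section{Introduction}
In a valued constraint satisfaction problem (VCSP) a sum of cost functions is to be minimized, each of which depends on a few variables. Over a finite ordered domain the problem is solvable in polynomial time if the cost functions are submodular \cite{GLS88}, \cite{Sch00}, \cite{CCJK06}. In this paper the domain is $\Q$ and the cost functions are piecewise linear (also called semilinear). We ask whether submodularity still guarantees a polynomial-time algorithm.

Several cases are known. Convex piecewise linear problems are handled by linear programming. Bodirsky, Mamino and Viola \cite{BMV18}, \cite{BMV22} gave a polynomial-time algorithm for submodular cost functions that are piecewise linear \emph{homogeneous}, which means definable without addition. They replace $\Q$ by a sample of polynomial size that depends only on the number of variables. No such sample exists once $y=x+1$ and $y=2x$ are allowed. Bodirsky and Mamino \cite{BM18} solved the feasibility problem for all submodular semilinear cost functions and pointed out that the complexity of the optimization problem is open. General methods for submodular functions of real variables \cite{Bach19}, \cite{ALS20} reach accuracy $\varepsilon$ in time polynomial in $1/\varepsilon$. An exact answer requires an exponentially small $\varepsilon$.

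Here we answer the question positively for every finite set of submodular piecewise linear cost functions. The main obstacle is a concave kink along a hyperplane such as $x+y=0$. If all concave kinks were parallel to coordinate hyperplanes, they would divide the space into boxes on which the objective is convex. The best box could then be found by discrete submodular minimization with a convex program as oracle. This combination goes back to \cite{Top78} and is used, for example, in \cite{BT22}.

To remove the sums we follow an idea of Dashkovskiy, Kosmykov and Wirth \cite{DKW11}. They showed that the sums in a gain operator can be replaced by maxima of functions of single variables without destroying the small gain condition. The replacement is read off a monotone path that certifies stability. As they observe, knowing this path means that the problem is already solved. We use their idea rather than their theorem, and we resolve the circularity by scaling. Submodularity forces all nearly optimal points close to a concave kink to agree, up to a small error, in the variables of the sum. The replacement is therefore needed only in a small window, which can be located from a less accurate solution. Proximity and scaling arguments are classical for convex objectives \cite{HS90}. In our setting the nearly optimal points themselves may be far apart, and only their contacts with the kinks are localized.

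Section~\ref{sec:pre} fixes the notation and states the problem. In Section~\ref{sec:cost} we study the kinks, domains and jumps of submodular cost functions. The algorithm for continuous cost functions is given in Section~\ref{sec:cont}. Section~\ref{sec:gen} treats the general case and contains the main result, Theorem~\ref{th:main}. Section~\ref{sec:con} concludes the paper.

\section{Preliminaries and problem statement}\label{sec:pre}

\subsection{Notation}
Vectors are ordered componentwise, with minimum $x\wedge y$ and maximum $x\vee y$. We put $x^+=x\vee0$ and $x^-=(-x)^+$, and write $x_S$ for the restriction of $x$ to an index set $S$. Distances refer to the maximum norm, and $\ri$ denotes the relative interior. A set closed under $\wedge$ and $\vee$ is a \emph{sublattice}.

A function $g$ with values in $\R\cup\{+\infty\}$ is \emph{submodular} if
\[
g(x)+g(y)\ge g(x\wedge y)+g(x\vee y)\quad\text{for all }x,y.
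\]
Its domain $\dom g=\{g<\infty\}$ is then a sublattice. Submodularity is preserved by positive linear combinations, by adding functions of one variable, by substituting nondecreasing functions for the variables, and by taking the infimum over some variables, as long as this is not $-\infty$ \cite{Top78}.

A set is \emph{semilinear} if it is a finite Boolean combination of rational half-spaces. Projections of semilinear sets are semilinear. A function is \emph{piecewise linear} (PL) if its graph is semilinear. For every PL function we fix a finite arrangement of rational hyperplanes such that on each \emph{face}, i.e., each relatively open region of the arrangement, the function is affine or identically $+\infty$. These affine functions are its \emph{pieces}. Faces of full dimension are \emph{chambers}.

We use three standard tools.
\begin{itemize}
\item[(T1)] A solvable system of weak and strict rational linear inequalities has a rational solution of polynomial encoding length. Vertices and finite infima of linear functions also have polynomial length \cite{Sch86}.
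\item[(T2)] Let a polyhedron be defined by inequalities of known encoding length and be given by a separation oracle. In oracle-polynomial time one can test it for emptiness, minimize a linear function over it exactly, and find a point of its relative interior \cite[Chapter~6]{GLS88}.
\item[(T3)] Let $\cD$ be the set of those elements $B$ of a product of finite chains that avoid a given list of \emph{patterns} ``$B_i\ge I$ and $B_j\le I'$''. Then $\cD$ is a sublattice. If it is nonempty, a rational submodular function on $\cD$ given by an oracle can be minimized in time polynomial in the total length of the chains and the encoding length of the values. This is submodular minimization over a ring family \cite{GLS88}, \cite{Sch00}.
\end{itemize}

\subsection{Problem statement}
\begin{definition}
Let $\cL$ be a finite set of PL functions. An instance of VCSP$(\cL)$ consists of a number $u\in\Q$ and an expression
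\begin{equation}\label{eq:f}
f(x)=\sum_{k=1}^m w_k\,g_k(x_{S_k}),\qquad g_k\in\cL,
\end{equation}
in $n$ variables, where $S_k$ is a tuple of indices and $w_k>0$ is a rational weight written in binary. The question is whether $f(x)\le u$ for some $x\in\Q^n$.
\end{definition}

Throughout, all members of $\cL$ are submodular, and $r\ge2$ is a bound on their arities. A nonempty semilinear set contains a rational point, so we may work over $\R$. We enlarge $\cL$ by the function $x\mapsto-x$ and by all functions obtained by identifying variables. Hence we may assume that no $S_k$ contains repetitions.

\begin{example}
The constraints $y=x+1$ and $y=2x$, viewed as functions with values $0$ and $+\infty$, are submodular. So are $|x-y|$, $\min\{0,x+y\}$ and $\min\{0,\max\{x,y\}+z\}$. This language is neither homogeneous nor convex. A discontinuous example is the function $g(x,y)$ that equals $0$ for $x<y$, $1$ for $x=y$ and $+\infty$ for $x>y$. The infimum of $g(x,y)+y-x$ is not attained.
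\end{example}

The next example shows how the idea of \cite{DKW11} applies.

\begin{example}
Let $\min\{0,x+y\}$ be a summand of $f$. For every $t$ we have $x+y\le\max\{2x-t,2y+t\}$, with equality on the increasing line $x-y=t$. Hence
\[
\min\{0,x+y\}\le\max\big\{\min\{0,2x-t\},\ \min\{0,2y+t\}\big\}.
\]
The right-hand side is submodular, and it is convex on each of the four quadrants at $(t/2,-t/2)$. Substituting it for the summand leaves the minimum of $f$ unchanged if the line passes through a minimizer.
\end{example}

In general no minimizer is known, and a kink may occupy only a part of its hyperplane. We will therefore replace the sum by a staircase inside a window that is computed anew at each scale.

\section{Submodular cost functions}\label{sec:cost}
For a submodular function $f$ with finite infimum $f^*$ we call $e(x)=f(x)-f^*$ the \emph{excess} of $x$. Since $e\ge0$,
\begin{equation}\label{eq:exc}
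e(x\wedge y)\le e(x)+e(y),\qquad e(x\vee y)\le e(x)+e(y).
\end{equation}
The first lemma is a quantitative form of the fact that a sublattice is determined by its two-dimensional projections \cite{BP75}.

\begin{lemma}\label{le:glue}
For $1\le i,j\le n$ let $y^{ij}\in\dom f$ satisfy $y^{ij}_i\ge a_i$ and $y^{ij}_j\le b_j$. Then $z=\bigvee_i\bigwedge_j y^{ij}$ satisfies $a\le z\le b$ and $e(z)\le\sum_{i,j}e(y^{ij})$.
\end{lemma}
\begin{IEEEproof}
We have $z_i\ge\min_j y^{ij}_i\ge a_i$ and $z_j\le\max_i y^{ij}_j\le b_j$. The bound on the excess follows from \eqref{eq:exc}.
\end{IEEEproof}

\subsection{From sums to single coordinates}
In this subsection $g$ is a finite, continuous, submodular PL function. A \emph{wall} is the closure of a face of codimension one. It is \emph{concave} if near its relative interior
\begin{equation}\label{eq:wall}
g(x)=\ell(x)+\min\{0,\nu^Tx-c\},
\end{equation}
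where $\ell$ is affine, $\nu\ne0$, and $\nu^Tx=c$ on the wall. Changing the sign of $(\nu,c)$ only changes $\ell$.

\begin{lemma}\label{le:wall}
\begin{itemize}
\item[(i)] If an open convex set meets no concave wall, then $g$ is convex on its closure.
\item[(ii)] For a concave wall $W$ we can take $\nu\ge0$. Then for all $a,b\in W$
\begin{equation}\label{eq:slack}
g(a)+g(b)-g(a\wedge b)-g(a\vee b)\ge\tfrac12\sum_i\nu_i|a_i-b_i|.
\end{equation}
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) A generic segment in the set crosses walls only in their relative interiors, and the slope of $g$ does not decrease there. The claim follows by continuity.

(ii) Suppose that $\nu_i>0>\nu_j$, and let $p\in\ri W$. Obtain $a$ and $b$ from $p$ by increasing coordinate $i$, respectively $j$, by small amounts chosen so that $a\vee b\in W$. The minimum in \eqref{eq:wall} is negative at $b$ and zero at $a$, $a\wedge b$ and $a\vee b$. This contradicts submodularity, so we can take $\nu\ge0$.

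By continuity it suffices to prove \eqref{eq:slack} for $a,b\in\ri W$. Put $d=b-a$, so that $\nu^Td^+=\nu^Td^-$ equals the right-hand side of \eqref{eq:slack}. Divide the rectangle $\{(a\wedge b)+sd^++td^-:0\le s,t\le1\}$ into $N^2$ equal rectangles. The left-hand side of \eqref{eq:slack} is the sum of the corresponding expressions for the small rectangles, all of which are nonnegative. For large $N$, formula \eqref{eq:wall} holds on the $N$ rectangles along the segment $[a,b]$. Each of them contributes $\nu^Td^+/N$.
\end{IEEEproof}

We write $J(W)=\supp\nu$ for the variables that occur in the sum. If all members of $\cL$ are finite and continuous, we fix a common rational Lipschitz constant $L\ge1$, and a rational $\kappa>0$ with $\kappa\le\nu_i/2$ for all concave walls $W$ and all $i\in J(W)$.

\begin{proposition}\label{pr:loc}
Let $\cL$ be as just described, and restrict \eqref{eq:f} to a compact sublattice. Let $x,y$ have excess at most $\Delta$, and let $x_{S_k},y_{S_k}$ be within distance $h$ of a concave wall $W$ of $g_k$. Then
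\[
|x_i-y_i|\le\frac{2\Delta/w_k+4Lh}{\kappa}+2h\qquad\text{for all }i\in J(W).
\]
\end{proposition}
\begin{IEEEproof}
We have $f(x)+f(y)-f(x\wedge y)-f(x\vee y)\le2\Delta$, and every summand of $f$ contributes a nonnegative amount. Take $a,b\in W$ within distance $h$ of $x_{S_k}$ and $y_{S_k}$. The left-hand side of \eqref{eq:slack} is then at most $2\Delta/w_k+4Lh$, and its right-hand side is at least $\kappa|a_i-b_i|$.
\end{IEEEproof}

\subsection{Domains and jumps}
Now let $g$ be an arbitrary member of $\cL$. The results of this subsection are used only in Section~\ref{sec:gen}.

Apply Lemma~\ref{le:glue} to the function that is $0$ on $\dom g$ and $+\infty$ elsewhere. It shows that $x\in\dom g$ if and only if for all $i,j$ there is a $y\in\dom g$ with $y_i\ge x_i$ and $y_j\le x_j$. These conditions have the form
\begin{equation}\label{eq:dom}
x_i\prec\beta_{ij}(x_j),\qquad \beta_{ij}(t)=\sup\{y_i:y\in\dom g,\ y_j\le t\},
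\end{equation}
where $\prec$ is $\le$ if the supremum is attained and $<$ otherwise. The function $\beta_{ij}$ is nondecreasing. Between finitely many rational breakpoints it is affine or identically $\pm\infty$, and $\prec$ does not change. A related description is given in \cite{BM18}.

To describe the discontinuities, let $x$ lie in the face $\alpha$ and put
\[
G_x(y)=\lim_{\tau\downarrow0}g(x+\tau y).
\]
This is either $+\infty$ or the value at $x$ of the piece on the face entered from $\alpha$ in direction $y$. Thus $G_x$ is submodular, takes finitely many values and is piecewise constant on lines. It is invariant under positive scaling and under translations parallel to $\alpha$. For small $y$, the value $g(x+y)$ is finite if and only if $G_x(y)$ is.

Let $V_\alpha$ be the smallest linear space that contains the vectors parallel to $\alpha$ and is closed under $v\mapsto v^+$. Like every such space, it has a basis $p_1,\dots,p_s$ of nonnegative vectors with disjoint supports. The union $I(\alpha)$ of these supports is the set of coordinates that are not constant on $\alpha$. The proof of part (ii) below is the usual argument for the midpoint convexity of L-convex functions \cite{Mur03}.

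\begin{lemma}\label{le:germ}
\begin{itemize}
\item[(i)] $G_x$ is invariant under translations by $V_\alpha$.
\item[(ii)] Let $G_x(a)$ and $G_x(a')$ be finite and $\supp(a-a')\subset I(\alpha)$. Then $G_x$ is constant on the open segment between $a$ and $a'$, with value at most $\min\{G_x(a),G_x(a')\}$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
(i) Suppose that $G_x$ is invariant under all multiples of $v$. Fix $y$ and put $\psi(\sigma)=G_x(y+\sigma v^+)$. Then $G_x(y+\sigma v^++\tau v^-)=\psi(\sigma+\tau)$, and submodularity gives $2\psi(\sigma)\ge\psi(\sigma-\tau)+\psi(\sigma+\tau)$ for $\tau>0$. Choosing for $\sigma$ a minimizer of $\psi$ shows that $\psi$ is constant. Hence $G_x$ is invariant under all multiples of $v^+$.

(ii) Let $p=p_1+\dots+p_s$ and $t\in\R$. Replace $(a,a')$ by
\[
\big(a\wedge(a'+tp),\ (a\vee(a'+tp))-tp\big).
\]
This preserves $a+a'$, and by (i) it does not increase $G_x(a)+G_x(a')$. Each ratio $\lambda=(a_i-a'_i)/(p)_i$, $i\in I(\alpha)$, is replaced by $t-|\lambda-t|$. If $t$ is the mean of two different ratios, the number of different ratios decreases. After finitely many steps $a-a'$ is a multiple of $p$, and then both values equal $G_x((a+a')/2)$.

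The same argument applies to any two points of the original segment, so $G_x$ is midpoint convex on it. A piecewise constant, midpoint convex function with finite values at the ends is constant on the open segment and no larger there than at either end.
\end{IEEEproof}

We fix a finite set $\Sigma\subset\Q$ that contains, for every $g\in\cL$,
\begin{itemize}
\item the breakpoints in \eqref{eq:dom};
\item the value of each coordinate that is constant on a face;
\item the zero of each nonconstant affine function of one coordinate $i\in I(\alpha)$ that agrees on a face $\alpha$ with a difference of two pieces.
\end{itemize}
A \emph{cell} is a product whose factors are points of $\Sigma$ or components of $\R\setminus\Sigma$. By \eqref{eq:dom}, the intersection $D$ of $\dom g$ with a cell is defined by weak and strict inequalities that involve one variable or have the form $x_i\prec ax_j+c$ with $a>0$. In particular, $D$ is convex.

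Turning each weak inequality into either an equation or a strict inequality divides $D$ into finitely many \emph{strata}. Each stratum is a relatively open convex sublattice, and every relatively open convex subset of $D$ lies in one stratum. For $x,y\in D$ we call $g(x)-G_x(y-x)$ the \emph{jump} at $x$ towards $y$.

\begin{proposition}\label{pr:jump}
\begin{itemize}
\item[(i)] All jumps are nonnegative, and $g$ is continuous on every open segment in $D$.
\item[(ii)] If $x$ ranges over a compact subset of the cell, the positive jumps at $x$ are bounded away from zero.
\item[(iii)] On each stratum $T$, the function $g$ agrees with a finite, continuous, submodular PL function $g_T$ defined on the whole space.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
Let $x\in\alpha$ and $d=y-x$. If $d_i\ne0$, then $x_i\notin\Sigma$, and hence $i\in I(\alpha)$. The values $G_x(0)=g(x)$ and $G_x(d)$ are finite.

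(i) Apply Lemma~\ref{le:germ}(ii) to the pair $(0,d)$. At an inner point of a segment with direction $d$, apply it to $(d,-d)$.

(ii) Let $d^{(l)}$ agree with $d$ on $\supp p_l$ and vanish elsewhere. Then $G_x$ is finite at the sum of any selection of the $d^{(l)}$. To see this, add multiples of the $p_l$ to $d$ so that it becomes nonnegative on the selected supports and nonpositive on the others, take the maximum with $0$, and remove the remaining multiples. Put $c^l=d^{(1)}+\dots+d^{(l)}$, $c^0=0$, and
\[
j_l(\xi)=G_\xi(c^{l-1})-G_\xi(c^l).
\]
The jump equals $\sum_l j_l(x)$. Lemma~\ref{le:germ}(ii) for the pair $(c^{l-1},d^{(l)})$ gives $j_l(x)\ge0$. On $\alpha$ the function $j_l$ is a difference of two pieces. We claim that it depends there on a single coordinate $i\in\supp p_l$.

Let $v$ be a small vector parallel to $\alpha$ with $v_i=0$. Since $v\in V_\alpha$, it vanishes on $\supp p_l$. Put $\xi=x+v^+$. By Lemma~\ref{le:germ}(i) at $x$, the values $G_\xi(c^{l-1})$ and $G_\xi(c^l+tp_l)$ are finite for all $t$. The face of $\xi$ has $\alpha$ in its closure, so the coordinates in $I(\alpha)$ are not constant on it. By Lemma~\ref{le:germ}(ii) at $\xi$, the value $G_\xi(c^l+tp_l)$ does not depend on $t$.

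Put $d'=d^{(l)}+tp_l$ and $z=x+\tau c^{l-1}$. Choose $t$ with $d'\ge0$. As $d'$ and $v^+$ have disjoint supports,
\[
g(z+\tau d')+g(z+v^+)\ge g(z)+g(z+v^++\tau d').
\]
Letting $\tau\downarrow0$ yields $j_l(\xi)\ge j_l(x)$. If $t$ is chosen with $d'\le0$, the inequality is reversed. Thus $j_l(\xi)=j_l(x)$. Since $\xi=(x+v)+v^-$, the same argument gives $j_l(\xi)=j_l(x+v)$, and the claim follows.

Only finitely many affine functions of one coordinate arise in this way, and their isolated zeros lie in $\Sigma$. On a compact subset of a cell each coordinate is either fixed or bounded away from $\Sigma$. This proves (ii).

(iii) By (i) and piecewise linearity, $g$ is continuous on $T$. As $T$ is convex, $g$ has a rational Lipschitz constant $\Lambda$ on $T$ for the norm $\|\cdot\|_1$. The function $g_T(x)=\inf_{y\in T}(g(y)+\Lambda\|x-y\|_1)$ is a Lipschitz PL extension. It is submodular because $T$ is a sublattice and $|x_i-y_i|$ is submodular in $(x_i,y_i)$.
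\end{IEEEproof}

\section{Minimization theorem}\label{sec:cont}
In this section all members of $\cL$ are finite and continuous. We minimize \eqref{eq:f} over a nonempty polytope $P\subset[-M,M]^n$ that is a sublattice. The positive integer $M$ and the rational inequalities defining $P$ are part of the input. The excess refers to $f^*=\min_Pf$ and is used only for points of $P$.

The algorithm runs in stages $t=0,1,\dots$ with the parameters
\[
q=24n^2,\qquad \Delta_t=8MLq^{-t}\sum_kw_k,\qquad h_{kt}=\frac{\Delta_{t+2}}{mLw_k}.
\]
At stage $t$, for each $k$ and $i\in S_k$, some of the \emph{mesh intervals} $[lh_{kt},(l+1)h_{kt}]$, $l\in\mathbb Z$, are \emph{marked} for $(k,i)$. The \emph{grid} of coordinate $i$ consists of $\pm M$ and all endpoints in $[-M,M]$ of intervals marked for this coordinate at stages up to $t$. A \emph{box} $B=\prod B_i$ is a product of closed intervals between consecutive grid points. The boxes form a product of chains, and each lies in exactly one box of the previous stage.

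For a box $B$ of stage $t$ we define an affine map $\rho_k^B$. It replaces $x_i$ by the constant $lh_{kt}$ if $B_i$ lies in an interval $[lh_{kt},(l+1)h_{kt}]$ marked for $(k,i)$ at stage $t$. It leaves the other coordinates unchanged. Put
\[
f_t^B(x)=\sum_kw_k\,g_k\big(\rho_k^B(x_{S_k})\big).
\]
Then $|f_t^B-f|\le\Delta_{t+2}$ on $B$. The rounding is nondecreasing in each coordinate, also across different grid intervals. Hence for $x\in B$ and $x'\in B'$
\begin{equation}\label{eq:sub}
f_t^B(x)+f_t^{B'}(x')\ge f_t^{B\wedge B'}(x\wedge x')+f_t^{B\vee B'}(x\vee x').
\end{equation}
Note that only the arguments of the cost functions are rounded. The constraint $x\in P$ is kept exactly.

Stage $t$ also produces a number $\theta_t$. We put $K_0(B)=P\cap B$ and
\[
K_{t+1}(B)=\{x\in B\cap K_t(B'):f_t^{B'}(x)\le\theta_t\},
\]
where $B'$ is the box of stage $t$ that contains $B$. Finally, stage $t$ has a set $\cD_t$ of boxes given by forbidden patterns as in (T3). We maintain three properties.
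\begin{itemize}
\item[(A)] Let $e(x)\le\Delta_t$, let $W$ be a concave wall of $g_k$ with $\dist(x_{S_k},W)\le h_{kt}$, and let $i\in J(W)$. Then every mesh interval containing $x_i$ is marked for $(k,i)$.
\item[(B)] $K_t(B)$ contains all points of $P\cap B$ of excess at most $\Delta_t/2$, and all its points have excess at most $\Delta_t$.
\item[(C)] $\cD_t$ contains every box with a point of excess at most $2\Delta_{t+1}$. Every box in $\cD_t$ has a point of excess at most $\Delta_t/4$.
\end{itemize}
In the next three lemmas these properties are assumed up to stage $t$, and running times are measured in the size of the input and of the data of these stages.

\begin{lemma}\label{le:conv}
For every box $B$ of stage $t$, the set $K_t(B)$ is a polytope and $f_t^B$ is convex on it. One can minimize $f_t^B$ over $K_t(B)$ under additional linear constraints, or detect infeasibility, in polynomial time.
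\end{lemma}
\begin{IEEEproof}
Let $x\in K_t(B)$ and $y=\rho_k^B(x_{S_k})$. Take a ball around $y$ that meets only those concave walls of $g_k$ that contain $y$. Their hyperplanes cut the ball into closed convex parts, and $g_k$ is convex on each part by Lemma~\ref{le:wall}(i). For each of these walls $W$, properties (A) and (B) show that $\rho_k^B$ is constant in all coordinates from $J(W)$. The image of $\rho_k^B$ therefore lies in all these hyperplanes, and so its intersection with the ball lies in every part. It follows that $g_k\circ\rho_k^B$ is convex near $x_{S_k}$.

Thus $f_t^B$ is locally convex at every point of $K_t(B)$. By induction on $t$, the set $K_t(B)$ is convex and $f_t^B$ is convex on it. For each summand choose an affine function that agrees with it on a full-dimensional polyhedron containing $x_{S_k}$. This is a computation in fixed dimension. The sum of the chosen functions supports $f_t^B$ at $x$ locally, and hence on all of $K_t(B)$. There are finitely many such sums, each of polynomial encoding length, so the sets $K_t(B)$ are polytopes.

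To separate a point $x\in(P\cap B)\setminus K_t(B)$, find the first stage $s<t$ whose inequality $f_s\le\theta_s$ fails at $x$. Then $x$ belongs to the corresponding set $K_s$, and the supporting function at $x$ gives a separating inequality. The epigraph of $f_t^B$ is treated in the same way. The claim follows from (T2).
\end{IEEEproof}

\begin{lemma}\label{le:probe}
A point $x^t$ with $e(x^t)\le2\Delta_{t+2}$ can be found in polynomial time. Moreover, let $R$ be a product of closed intervals that restricts at most $r$ coordinates, and let $0\le\delta\le2\Delta_{t+1}$. There is a polynomial-time procedure, the \emph{probe of $R$ at level $\delta$}, that either fails or returns a point of $R$ of excess at most $\delta+4\Delta_{t+2}$. It does not fail if $R$ contains a point of excess at most $\delta$.
\end{lemma}
\begin{IEEEproof}
Put $\pi(x)=3\Delta_{t+1}\,|\{i:x_i\notin R_i\}|$ and
\[
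F(B)=\min_{x\in P\cap B}\big(f_t^B(x)+\pi(x)\big),\qquad B\in\cD_t.
\]
Since $\pi$ is a sum of functions of one variable, \eqref{eq:sub} shows that $F$ is submodular. By (C), a point attaining $F(B)$ has excess at most
\[
\Delta_t/4+3n\Delta_{t+1}+2\Delta_{t+2}\le\Delta_t/2,
\]
so it lies in $K_t(B)$. Hence $F(B)$ is computed by at most $2^r$ applications of Lemma~\ref{le:conv}, one for each choice of the restrictions $x_i\in R_i$ that are enforced. By (T3) we find a box minimizing $F$ and a point $y$ attaining this value.

If $R$ contains a point of excess at most $\delta$, then the boxes containing this point belong to $\cD_t$, and
\[
e(y)+\pi(y)\le\delta+2\Delta_{t+2}<3\Delta_{t+1}.
\]
In particular $y\in R$. The choice $R=\R^n$, $\delta=0$ gives $x^t$. In general the probe returns $y$ if $y\in R$ and $f(y)\le f(x^t)+\delta+2\Delta_{t+2}$, and fails otherwise.
\end{IEEEproof}

Next we locate the places where nearly optimal points touch a concave wall. A wall need not be a sublattice, so (T3) does not apply directly. We show that it suffices to inspect polynomially many boxes.

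\begin{lemma}\label{le:find}
Let $W$ be a concave wall of $g_k$, and put $S=S_k$ and $h=h_{k,t+1}$. In polynomial time one can either find a point $p$ with $e(p)\le\Delta_t$ and $\dist(p_S,W)\le2h$, or conclude that no point $x$ has $e(x)\le\Delta_{t+1}$ and $\dist(x_S,W)\le h$.
\end{lemma}
\begin{IEEEproof}
For each $i\in S$, each $j\notin S$ and each grid point $c$ of coordinate $j$, probe the sets $\{y_j\le c,\ y_i\ge\tau\}$ at level $2\Delta_{t+1}$. The probe fails for $\tau=M+1$. If it succeeds for $\tau=-M$, bisection gives a value $\tau$ for which it fails, together with a point $y$ such that
\begin{equation}\label{eq:wit}
e(y)\le3\Delta_{t+1},\qquad y_j\le c,\qquad y_i\ge\tau-h.
\end{equation}
Call $\tau$ a \emph{cut} of coordinate $i$. Treat the sets $\{y_j\ge c,\ y_i\le\tau\}$ symmetrically.

The cuts divide $[-M,M]^S$ into polynomially many closed products $R$. Probe each at level $\Delta_{t+1}$. For each returned point $\hat x$ and each $j\notin S$, choose a grid interval $B_j=[a_j,b_j]$ containing $\hat x_j$. Complete these intervals to a box $B$ in all possible ways. As $|S|\le r$, this gives polynomially many boxes. For each of them use Lemma~\ref{le:conv} to search for $p\in K_t(B)$ with $\dist(p_S,W)\le2h$. By (B), any such $p$ is as required.

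It remains to show that the search succeeds if a point $x$ as in the statement exists. Let $R$ contain $x_S$. Its probe returns a point $\hat x$ with $e(\hat x)\le2\Delta_{t+1}$. Let $a_j,b_j$ for $j\notin S$ be chosen as above, and put $a_i=x_i-h$, $b_i=x_i+h$ for $i\in S$. We supply the points needed in Lemma~\ref{le:glue}.

For $i,j\in S$ take $y^{ij}=x$, and for $i,j\notin S$ take $y^{ij}=\hat x$. For $i\in S$ and $j\notin S$ consider the bisection with $c=b_j$. Since $\hat x_j\le c$, it has produced a cut $\tau$, and the failure of the probe at $\tau$ implies $\hat x_i<\tau$. Both $x_i$ and $\hat x_i$ lie in $R_i$, which has no cut in its interior. Hence $x_i\le\tau$, and the point in \eqref{eq:wit} serves as $y^{ij}$. The case $i\notin S$, $j\in S$ is symmetric.

We obtain a point $z$ with $a\le z\le b$ and $e(z)\le3n^2\Delta_{t+1}\le\Delta_t/2$. It lies in $K_t(B)$ for one of the inspected boxes, and $\dist(z_S,W)\le2h$.
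\end{IEEEproof}

\begin{theorem}\label{th:cont}
Let $\cL$ be a finite set of finite, continuous, submodular PL functions. Given \eqref{eq:f} and a nonempty rational polytope $P$ that is a sublattice, an exact minimizer of $f$ over $P$ can be found in polynomial time.
\end{theorem}
\begin{IEEEproof}
At stage $0$ we mark all mesh intervals that meet $[-M,M]$. There are $O(mq^2)$ for each pair $(k,i)$. All points of $P$ have excess at most $\Delta_0/4$, so (A) and (B) hold. We forbid the pattern ``$B_i\ge I$ and $B_j\le I'$'' if $P$ does not meet the set
\begin{equation}\label{eq:pat}
\{x:x_i\ge\min I,\ x_j\le\max I'\}.
\end{equation}
By Lemma~\ref{le:glue}, $\cD_0$ consists of the boxes that meet $P$. This gives (C).

Suppose that stage $t$ has been constructed. Let $\theta_t$ be the least multiple of $\Delta_{t+2}$ that is at least $f(x^t)+\Delta_{t+1}/2+\Delta_{t+2}$. Then
\[
\Delta_{t+1}/2+\Delta_{t+2}\le\theta_t-f^*\le\Delta_{t+1}/2+4\Delta_{t+2}\le\Delta_{t+1}-\Delta_{t+2}.
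\]
Since $|f_t^B-f|\le\Delta_{t+2}$, property (B) will hold at stage $t+1$.

Next apply Lemma~\ref{le:find} to every $k$ and every concave wall $W$ of $g_k$. If no point is found, (A) requires nothing for this wall. Otherwise let $p$ be the point found and $h=h_{k,t+1}$. Apply Proposition~\ref{pr:loc} with excess $\Delta_t=q^3mLw_kh$ and distance $2h$. Every point $x$ to which (A) refers at stage $t+1$ satisfies
\[
|x_i-p_i|\le\Big(\frac{(2q^3m+8)L}{\kappa}+4\Big)h,\qquad i\in J(W).
\]
We mark for $(k,i)$ all mesh intervals that meet this window. This ensures (A) with $O(q^3m)$ marks for each pair $(k,i)$, a number independent of $t$.

Finally, for all pairs of intervals $I,I'$ of the new grids, probe the set \eqref{eq:pat} at level $2\Delta_{t+2}$, using stage $t$. Forbid the pattern if the probe fails. A box with a point of excess at most $2\Delta_{t+2}$ matches no forbidden pattern. Conversely, if $B$ matches none, the probes for all pairs $(B_i,B_j)$ have returned points of excess at most $6\Delta_{t+2}$. By Lemma~\ref{le:glue}, $B$ has a point of excess at most $6n^2\Delta_{t+2}=\Delta_{t+1}/4$. Thus (C) holds at stage $t+1$.

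The grids grow by a polynomial number of points per stage. New grid points are multiples of the $h_{kt}$, and $\theta_t$ is a multiple of $\Delta_{t+2}$, so all encoding lengths are polynomial in the input and $t$. Earlier stages are accessed only through their stored marks and numbers $\theta_s$. Hence polynomially many stages take polynomial time.

Choosing a closed chamber for each summand cuts out a polytope in $P$ on which $f$ is affine. By (T1), the minima of $f$ over these polytopes have denominators bounded by a number $N$ of polynomial length. After polynomially many stages $e(x^t)<N^{-2}$. The minimum over such a polytope containing $x^t$ then equals $f^*$, and linear programming gives a minimizer.
\end{IEEEproof}

\section{Discontinuous cost functions}\label{sec:gen}
We return to an arbitrary finite set $\cL$ of submodular PL functions and an instance $(f,u)$. Let $\Q_H$ be the set of rationals whose absolute value and denominator are at most $H$. By (T1) we can choose an integer $H$ of polynomial length such that $\Sigma\subset\Q_H$ and, if the instance is solvable, it has a solution $x^*\in\Q_H^n$.

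Remove from $[-H,H]$ all $t$ with $0<|t-c|<H^{-2}$ for some $c\in\Sigma$. The remaining set $X$ contains $\Q_H$. Its components are compact intervals, each of which is a point of $\Sigma$ or disjoint from $\Sigma$. For $b\in\Q_H^n$ we restrict $f$ to the sublattice
\[
X(b)=\{x\in X^n:x\le b\}.
\]
The components of $X(b)$ are called \emph{blocks}. They form a product of chains, and each is a compact subset of a cell.

A block $B$ is \emph{feasible} if $D_B=B\cap\dom f$ is nonempty. The set $D_B$ is defined by weak and strict linear inequalities, and its closure $P_B$ is a polytope and a sublattice. For each $k$, the projection of $\ri P_B$ to $S_k$ lies in one stratum of $g_k$. Replacing $g_k$ by the corresponding extension from Proposition~\ref{pr:jump}(iii) gives a continuous function $f_B$ that equals $f$ on $\ri P_B$. Its summands belong to a finite language $\hat\cL$ that depends only on $\cL$. We call $x\in P_B$ \emph{regular} if $f(x)=f_B(x)$.

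\begin{lemma}\label{le:reg}
For each feasible block $B$ there is a $\gamma>0$ such that $f\ge f_B+\gamma$ at all points of $P_B$ that are not regular. A convex combination of points of $P_B$ that gives positive weight to a regular point is regular.
\end{lemma}
\begin{IEEEproof}
On $P_B\setminus D_B$ we have $f=+\infty$. For $x\in D_B$, the difference $f(x)-f_B(x)$ is the weighted sum of the jumps at $x$ towards a point of $\ri P_B$. So the first claim follows from Proposition~\ref{pr:jump}(i),(ii).

Let $x$ be regular and $y\in P_B$. The half-open segment $[x,y)$ satisfies all inequalities defining $D_B$. By Proposition~\ref{pr:jump}(i), $f-f_B$ is continuous on $(x,y)$, and its limit at $x$ is at most $0$. Its values lie in $\{0\}\cup[\gamma,\infty)$, so it vanishes on the segment.
\end{IEEEproof}

Consequently, a polytope in $P_B$ contains a regular point if and only if any given point of its relative interior is regular. This can be tested in polynomial time. The number $\gamma$ never has to be computed.

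Let $\bar f$ equal $f_B$ on $P_B$ for each feasible block, and $+\infty$ elsewhere. By Lemma~\ref{le:reg}, this is the lower semicontinuous hull of $f$ on $X(b)$. Passing to limits shows that $\bar f$ is submodular. Its set of minimizers $Z(b)$ is therefore a compact sublattice.

\begin{proposition}\label{pr:inf}
The infimum of $f$ over $X(b)$ can be computed in polynomial time. If it is finite, so can the greatest element of $Z(b)$.
\end{proposition}
\begin{IEEEproof}
We first describe the feasible blocks by patterns. In \eqref{eq:dom} replace infinite values of $\beta_{ij}$ by constants of sufficiently large absolute value. Then subtract $\varepsilon$ from $\beta_{ij}$ on those components of $X$ where the inequality is strict, and call the result $\beta_{ij}^\varepsilon$. If the inequality is weak at $t$ and strict at $t'>t$, then $\beta_{ij}(t)<\beta_{ij}(t')$. By compactness of the components and (T1), there is an $\varepsilon>0$ of polynomial length such that all $\beta_{ij}^\varepsilon$ are nondecreasing on $X$ and every feasible block has a point satisfying all $x_i\le\beta_{ij}^\varepsilon(x_j)$.

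Let $V(x)$ be the sum of the terms $(x_i-\beta_{ij}^\varepsilon(x_j))^+$ over all summands of $f$ and all pairs $i,j$ of their variables. It is submodular, and convex on each block. Thus $B\mapsto\min_BV$ is submodular and computable by linear programming, and its zeros are the feasible blocks. By (T3) we decide for each pattern whether a feasible block matches it, and we forbid it if none does. By Lemma~\ref{le:glue} exactly the feasible blocks remain.

On these blocks the function $B\mapsto\inf_Bf=\min_{P_B}f_B$ is submodular. Theorem~\ref{th:cont} for the language $\hat\cL$ evaluates it. Hence (T3) gives the infimum and a minimizer of $\bar f$.

To obtain the greatest minimizer, apply the same procedure to $f-\eta\sum_ix_i$. The function $\bar f$ is affine on each of finitely many polytopes that cover its domain, and their vertices have polynomial length. So for a sufficiently small $\eta>0$ of polynomial length, the greatest element of $Z(b)$ is the only minimizer of $\bar f-\eta\sum_ix_i$.
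\end{IEEEproof}

It remains to decide whether an infimum equal to $u$ is attained.

\begin{theorem}\label{th:main}
For every finite set $\cL$ of submodular PL functions with values in $\Q\cup\{+\infty\}$, the problem VCSP$(\cL)$ is solvable in polynomial time.
\end{theorem}
\begin{IEEEproof}
If the instance is solvable, fix a solution $x^*\in\Q_H^n$. We start with $b=(H,\dots,H)$ and decrease $b$ in rounds, keeping $x^*\le b$. Each round computes $\inf_{X(b)}f$. If this is less than $u$ we accept, and if it is greater than $u$ we reject. Otherwise let $z$ be the greatest element of $Z(b)$ and let $B$ be its block. In the solvable case $f(x^*)=u$, so $x^*\in Z(b)$ and $x^*\le z$.

Progress is measured by a fixed list of \emph{thresholds}. It contains the inequalities $x_i\ge c$, where $c$ is the left endpoint of a component of $X$. It also contains the inequalities $\nu^Tx_{S_k}\ge c$, with $\nu\ge0$, from the concave walls of all extensions of each $g_k$. The list has polynomial length, and each threshold defines an upward closed set. Let $C$ consist of the points of $Z(b)$ that satisfy all thresholds satisfied by $z$.

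All points of $C$ lie below $z$. Hence they lie in $B$ and satisfy exactly the same thresholds as $z$. By Lemma~\ref{le:wall}(i), each summand of $f_B$ is convex on the closure of the region with this pattern of thresholds, and there it is the maximum of some of its pieces. So $C$ is a polytope to which (T2) applies. Note also that $x\vee y\in C$ whenever $x\in Z(b)$ and $y\in C$.

\emph{Case 1: no regular point of $P_B$ lies below $z$.} Replace $b$ by $z$, rounded down to $\Q_H^n$. By Lemma~\ref{le:reg} we have $f\ge u+\gamma$ on the part of $B$ below $z$. The next greatest element therefore lies outside $B$ and satisfies fewer thresholds.

\emph{Case 2: there is a regular point $z+d\in P_B$ with $d\le0$.} Compute a point $a\in\ri C$. Call a coordinate $i$ \emph{free} if there is a regular point $v^i\in P_B$ with $v^i\le a$ and $v^i_i=a_i$.

Suppose that all coordinates are free. For $0<\tau\le1$ the points $a+\tau(v^i-a)$ are regular, their maximum is $a$, and their values tend to $u$ as $\tau\downarrow0$. By \eqref{eq:exc} we get $f(a)=u$, and we accept.

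Otherwise let $i$ be a coordinate that is not free. We claim that in the solvable case
\begin{equation}\label{eq:cut}
x^*_i<y_i\qquad\text{for all }y\in\ri C.
\end{equation}
Suppose that $x_i^*\ge y_i$ for some $y\in\ri C$. Write $y=\lambda z+(1-\lambda)y'$ with $\lambda\in(0,1]$ and $y'\in C$. For $0<\tau<\lambda$ the point
\[
y+\tau d=\tau(z+d)+(\lambda-\tau)z+(1-\lambda)y'
\]
is regular, so $f(y+\tau d)<u+\gamma$ for small $\tau$. The point $v=x^*\vee(y+\tau d)$ lies between $y+\tau d$ and $z$, hence in $B$. By \eqref{eq:exc} we have $f(v)<u+\gamma$, so $v$ is regular. It lies below $x^*\vee y\in C$ and has the same $i$th coordinate. Now write $a=\mu(x^*\vee y)+(1-\mu)y''$ with $\mu\in(0,1]$ and $y''\in C$. The point $\mu v+(1-\mu)y''$ is regular, lies below $a$ and has $i$th coordinate $a_i$. So $i$ is free, a contradiction. This proves \eqref{eq:cut}.

Replace $b$ by $z$ rounded down to $\Q_H^n$, and then $b_i$ by the largest element of $\Q_H$ that is less than $y_i$ for all $y\in\ri C$. Reject if there is none. These numbers are found by linear programming and continued fractions. By \eqref{eq:cut}, $x^*\le b$ still holds. If the next round does not reject, its set of minimizers is contained in the old one and misses $\ri C$. Therefore the next greatest element satisfies fewer thresholds, or the next set $C$ has smaller dimension.

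The set of satisfied thresholds never grows, and $\dim C\le n$. So the number of rounds is polynomial. Since $b$ stays in $\Q_H^n$, each round takes polynomial time.
\end{IEEEproof}

\begin{corollary}
The infimum of \eqref{eq:f} over $\Q^n$ can be computed in polynomial time, and it can be decided in polynomial time whether it is attained.
\end{corollary}
\begin{IEEEproof}
By (T1), the infimum is $\pm\infty$ or a rational number of polynomial length. Bisection on $u$ and continued fractions determine it. One more application of Theorem~\ref{th:main} decides whether it is attained.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}
We have shown that submodularity alone makes piecewise linear valued constraint satisfaction tractable, without homogeneity, convexity or continuity. Sums of variables obstruct convexity only at concave walls, and nearly optimal points meet each such wall in a small window. There the sum can be replaced by conditions on single coordinates, and the window can be found from the preceding scale.

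The algorithm uses the ellipsoid method and is not strongly polynomial. The degree of its running time grows with the arity, and the number of marks is proportional to $L/\kappa$, which is constant for a fixed language. We leave open whether the problem remains polynomial when cost functions of bounded arity are themselves part of the input.

\begin{thebibliography}{99}
\bibitem{ALS20} B.~Axelrod, Y.~P.~Liu, and A.~Sidford, ``Near-optimal approximate discrete and continuous submodular function minimization,'' in \emph{Proc. ACM-SIAM Symposium on Discrete Algorithms}, 2020.
\bibitem{Bach19} F.~Bach, ``Submodular functions: from discrete to continuous domains,'' \emph{Math. Program.}, vol.~175, 2019.
\bibitem{BP75} K.~A.~Baker and A.~F.~Pixley, ``Polynomial interpolation and the Chinese remainder theorem for algebraic systems,'' \emph{Math. Z.}, vol.~143, 1975.
\bibitem{BM18} M.~Bodirsky and M.~Mamino, ``A polynomial-time algorithm for median-closed semilinear constraints,'' arXiv:1808.10068, 2018.
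\bibitem{BMV18} M.~Bodirsky, M.~Mamino, and C.~Viola, ``Submodular functions and valued constraint satisfaction problems over infinite domains,'' in \emph{Proc. Computer Science Logic}, 2018.
\bibitem{BMV22} M.~Bodirsky, M.~Mamino, and C.~Viola, ``Piecewise linear valued CSPs solvable by linear programming relaxation,'' \emph{ACM Trans. Comput. Log.}, vol.~23, 2022.
\bibitem{BT22} J.~Bunton and P.~Tabuada, ``Joint continuous and discrete model selection via submodularity,'' \emph{J. Mach. Learn. Res.}, vol.~23, 2022.
\bibitem{CCJK06} D.~A.~Cohen, M.~C.~Cooper, P.~G.~Jeavons, and A.~A.~Krokhin, ``The complexity of soft constraint satisfaction,'' \emph{Artificial Intelligence}, vol.~170, 2006.
\bibitem{DKW11} S.~Dashkovskiy, M.~Kosmykov, and F.~Wirth, ``A small gain condition for interconnections of ISS systems with mixed ISS characterizations,'' arXiv:1006.2360, 2010.
\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
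\bibitem{HS90} D.~S.~Hochbaum and J.~G.~Shanthikumar, ``Convex separable optimization is not much harder than linear optimization,'' \emph{J. ACM}, vol.~37, 1990.
\bibitem{Mur03} K.~Murota, \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Sch86} A.~Schrijver, \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Sch00} A.~Schrijver, ``A combinatorial algorithm minimizing submodular functions in strongly polynomial time,'' \emph{J. Combin. Theory Ser. B}, vol.~80, 2000.
\bibitem{Top78} D.~M.~Topkis, ``Minimizing a submodular function on a lattice,'' \emph{Oper. Res.}, vol.~26, 1978.
\end{thebibliography}
\end{document}
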